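\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\Batch}{\textsc{Batch}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{Existentially Optimal Spanners are in RNC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the guarantees of the greedy spanner can be matched in~$\RNC$, up to a factor of~$1+\eps$.
For any stretch~$t$, our algorithm computes a $(1+\eps)t$-spanner of a weighted graph.
Its size and its weight are within~$1+\eps$ of the best worst-case bounds for $t$-spanners
in every subgraph-closed class that contains the input.
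The algorithm does not need to know the class or the bounds.
For unweighted graphs, the stretch is~$t$.

The algorithm inserts edges greedily, in poly-logarithmically many random batches.
Its output has short cycles, but they disappear when an $\eps$-fraction of the worst-case cost is removed.
\end{abstract}


\section{Introduction}

Spanners are a basic tool for compressing the distances of a graph~\cite{PS89}.
A \emph{$t$-spanner} of a weighted graph~$G$ is a spanning subgraph in which no distance grows by more than a factor of~$t$,
called the \emph{stretch}.
One wants a spanner with few edges and with small \emph{lightness},
which is its weight divided by the weight of a minimum spanning tree.

The standard construction is the greedy algorithm of Alth\"ofer et al.~\cite{ADDJS93}.
It scans the edges by increasing weight,
and keeps an edge~$e$ unless the edges kept so far join its endpoints by a path of length at most~$t\, w(e)$.
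No other algorithm has a better worst case.
This property is known as \emph{existential optimality}.

\begin{lemma}[\cite{ADDJS93,FS20}]
\label{lem:greedy}
Let $\mathcal G$ be a class of weighted graphs that is closed under taking subgraphs.
If every connected $n$-vertex graph in~$\mathcal G$ has a $t$-spanner with at most~$S$ edges,
then the greedy $t$-spanner of every such graph has at most~$S$ edges.
The same holds for lightness.
\end{lemma}

The lemma applies even when the best bound is unknown, which is often the case.
For general graphs and stretch~$2k-1$,
the best size bound is the maximum number~$\gamma(n,2k)$ of edges in an $n$-vertex graph of girth greater than~$2k$.
The Moore bound gives $\gamma(n,2k) \le n^{1+1/k}+n$.
Erd\H{o}s conjectured that this is tight up to a constant factor.

Every decision of the greedy algorithm depends on the earlier ones.
Parallel algorithms therefore use clustering instead.
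Baswana and Sen~\cite{BS07} obtain stretch~$2k-1$ with $O(k\, n^{1+1/k})$ edges.
Building on Miller et al.~\cite{MPVX15},
Elkin and Neiman~\cite{EN19} obtain $O(n^{1+1/k})$ edges for unweighted graphs.
For weighted graphs they get stretch $(1+\eps)(2k-1)$ with $O(n^{1+1/k} \log k)$ edges, for fixed~$\eps$.
A distributed algorithm with this stretch and lightness~$O(k\, n^{1/k})$ is given in~\cite{EFN20}.
All these bounds are expressed in terms of the Moore bound and not in terms of the true optimum.

Two lines of work stay closer to the greedy algorithm.
Haeupler, Hershkowitz, and Tan~\cite{HHT23} let it add a whole matching in each step,
and show that the size is then $n^{1+O(1/t)}$, up to factors polynomial in~$t$ and~$\log n$.
Also, a maximal subgraph of girth greater than~$t+1$ is a maximal independent set in the hypergraph of short cycles.
For constant~$t$, it can be found by the algorithm of Beame and Luby~\cite{BL90,Kel92},
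but the exponent of~$\log n$ in the depth grows with~$t$.
To the best of our knowledge,
no algorithm of poly-logarithmic depth was known to be existentially optimal when~$t$ is part of the input.

In this work, we give such an algorithm, up to a factor of~$1+\eps$.
In Section~\ref{sec:main}, we compute a $(1+\eps)t$-spanner
whose size and lightness exceed the bounds of Lemma~\ref{lem:greedy} by a factor of at most~$1+\eps$.
The depth depends neither on~$t$ nor on the ratio between the weights.
In Section~\ref{sec:exact}, we remove the loss in the stretch.
This is free for unweighted graphs, and costs a factor of~$O(\log n)$ in size and lightness for weighted graphs.
In Section~\ref{sec:extensions}, we derive explicit bounds.
For example, we get stretch $(1+\eps)(2k-1)$ with $(1+\eps)\,\gamma(n,2k)$ edges and lightness~$O(n^{1/k}/\eps)$ in~$\RNC$.

Our result falls short of a full parallel substitute for the greedy algorithm.
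It is randomized, and the spanner itself need not have large girth.
We do not show that a maximal subgraph of large girth can be found in~$\RNC$.

The idea of the proof is as follows.
We distribute the edges at random into batches whose expected sizes grow geometrically.
All edges of a batch are tested at once against the spanner built from the earlier batches.
This is wasteful, because edges of one batch may form short cycles with each other.
However, an edge is wasted only if it falls into the very batch that first provides a detour for it.
If it falls into any earlier batch, it is really needed.
When the batches grow slowly, the second event is much more likely than the first.
Finally, the needed edges of all batches \emph{together} form a graph of large girth,
so the greedy bounds apply to them.

The ingredients of this argument come from other settings.
Growing prefixes of a random order are used to parallelize incremental algorithms by Blelloch et al.~\cite{BGSS20}.
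Accepting an $\eps$-fraction of waste in return for few rounds is the principle of adaptive sequencing~\cite{BRS19}.
The comparison of a run with the run that omits one element is the proof of the sampling lemma, see~\cite{GW01}.
The independent treatment of well-separated weight scales appears in~\cite{MPVX15}.


\section{Preliminaries}

\subsection{Spanners and Complexity}

Throughout, $G(V,E)$ is a connected simple undirected graph with~$n$ vertices and~$m$ edges.
The weights~$w(e)$ are positive integers given in binary, and $t \ge 1$ is rational.
We identify a spanning subgraph with its edge set.
For $H \subseteq E$ and an edge~$e$, let~$d_H(e)$ be the distance in~$H$ between the endpoints of~$e$.
We say that~$H$ \emph{$s$-spans}~$e$ if $d_H(e) \le s\, w(e)$.
Then~$H$ is an $s$-spanner of~$G$ if and only if it $s$-spans every edge.

A \emph{cost function} is a map $c \colon E \to \mathbb R_{\ge 0}$, and we write $c(H) = \sum_{e \in H} c(e)$.
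The main examples are the weight~$w$ and the constant function~$\one$.

All distances in a weighted graph can be computed in~$\NC^2$ by repeated min-plus squaring.
By a \emph{round} we mean polynomially many such computations done in parallel.
Hence a randomized algorithm with $O(\log^i n)$ rounds is an $\RNC^{i+2}$-algorithm.

We fix a minimum spanning tree~$T$ of~$G$.
It can be computed in one round: order the edges by weight, with ties broken by index,
and keep an edge if its endpoints are not connected by earlier edges.
We use two standard properties of~$T$.
\begin{itemize}
\item[(T1)] On every cycle, some edge of maximum weight is not in~$T$.
\item[(T2)] The path in~$T$ between the endpoints of an edge~$e$ has only edges of weight at most~$w(e)$.
In particular, $d_T(e) \le n\, w(e)$.
\end{itemize}


\subsection{Certificates}

The greedy algorithm is analyzed through the weighted girth of its output~\cite{ENS15}.
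We call an edge set~$K$ with $T \subseteq K \subseteq E$ a \emph{$t$-certificate} if
\begin{equation}
\label{eq:girth}
w(C) > (t+1) \max_{e \in C} w(e) \qquad \text{for every cycle } C \text{ in } K.
\end{equation}
Note that a $t$-certificate has girth greater than~$t+1$.
For a cost function~$c$, define
\[
\Gamma(c) = \max \{\, c(K) \mid K \text{ is a $t$-certificate} \,\}.
\]
We will compare our spanners with~$\Gamma(c)$.
The next lemma shows that this implies existential optimality.
It is the argument behind Lemma~\ref{lem:greedy}.

\begin{lemma}[\cite{FS20}]
\label{lem:existential}
If every connected spanning subgraph of~$G$ has a $t$-spanner with at most~$S$ edges, then $\Gamma(\one) \le S$.
If every one has a $t$-spanner of lightness at most~$\lambda$, then $\Gamma(w) \le \lambda\, w(T)$.
\end{lemma}

\begin{proof}
Let~$K$ be a $t$-certificate and $e \in K$.
If $K - e$ did $t$-span~$e$, then~$K$ would have a cycle through~$e$ of weight at most $(t+1)\, w(e)$,
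contrary to~(\ref{eq:girth}).
Hence~$K$ is the only $t$-spanner of~$K$.
Moreover, $T$ is a minimum spanning tree of~$K$.
Both claims follow by applying the assumption to~$K$.
\end{proof}

We also need a bound on the cost of a single edge.

\begin{lemma}
\label{lem:single}
If $T$ does not $t$-span the edge~$e$, then $c(e) \le \Gamma(c)$ for every cost function~$c$.
\end{lemma}

\begin{proof}
The only cycle of $T + e$ has weight $d_T(e) + w(e) > (t+1)\, w(e)$.
By~(T2), its maximum edge weight is~$w(e)$.
So $T+e$ is a $t$-certificate.
\end{proof}


\subsection{Levels}
\label{sec:levels}

We round both weights and random numbers to a few significant bits.
Let $\delta = 2^{-b}$ for an integer $b \ge 0$.
Let $a_0 = 0$, and let $a_1 < a_2 < \cdots$ be the integers of the form $i \cdot 2^k$ with $1 \le i \le 2/\delta$ and $k \ge 0$.
The \emph{level} of a positive integer~$x$ is the index~$j$ with $a_{j-1} < x \le a_j$.

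The sequence contains all integers up to~$2/\delta$.
For $k \ge 1$, its terms in the interval $(2^k/\delta,\, 2^{k+1}/\delta]$ are the multiples of~$2^k$.
This gives
\begin{equation}
\label{eq:gap}
a_j - a_{j-1} \le \max\{1,\ \delta\, a_{j-1}\}.
\end{equation}
In particular, two integers of the same level differ by a factor of at most~$1+\delta$.
Every power of two is a term, and every interval $(2^k, 2^{k+1}]$ contains at most~$1/\delta$ terms.

Let~$M$ be the least power of two with $M \ge m/\delta$, and let~$J$ be its level.
Then $M = a_J$ and
\[
J = O\bigl(\delta^{-1} \log (n/\delta)\bigr).
\]


\section{Greedy Selection in Parallel}
\label{sec:main}

This section proves the main theorem.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that, given $G$, $t \ge 1$, and $0 < \eps \le 1$,
computes edge sets $K \subseteq H \subseteq E$ in $O(\eps^{-3} \log^2 (n/\eps))$ rounds such that
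\begin{enumerate}
\item $H$ is always a $(1+\eps)t$-spanner of~$G$,
\item $K$ is always a $t$-certificate, and
\item $\Ex[c(H \setminus K)] \le \eps\, \Gamma(c)$ for every cost function~$c$.
\end{enumerate}
In particular, $\Ex[c(H)] \le (1+\eps)\, \Gamma(c)$.
\end{theorem}

We first describe how a set of candidate edges is processed in few rounds.
Then we apply this to one weight level after another.
Since there may be polynomially many weight levels, the last step is to cut them into pieces that can be processed independently.


\subsection{Inserting Edges in Batches}

The procedure $\Batch(H_0, U, s)$ gets an edge set~$H_0$, a set~$U$ of \emph{candidate} edges disjoint from~$H_0$,
and a stretch $s \ge 1$.
Every candidate~$e$ independently draws a uniform number from $\{1,2,\dots,M\}$.
The level of this number is the \emph{slot} of~$e$.
For $j = 1, 2, \dots, J$, the procedure computes
\[
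H_j = H_{j-1} \cup \{\, e \in U \mid e \text{ has slot } j \text{ and } H_{j-1} \text{ does not $s$-span } e \,\},
\]
and it returns~$H_J$.
This takes~$J$ rounds.
Each candidate is either inserted or already $s$-spanned when its turn comes.
Hence~$H_J$ $s$-spans all of~$U$.

Let~$e$ be an inserted edge of slot~$j$.
We call~$e$ \emph{essential} if $H_j - e$ does not $s$-span~$e$, and \emph{redundant} otherwise.
One more round determines the essential edges.
Note that we cannot simply delete the redundant edges.
They may serve as detours for each other, and for candidates of later slots.
Instead, we show that they are rare.

\begin{lemma}
\label{lem:edge}
For every candidate~$e$,
\[
\Pr[e \text{ is redundant}] \ \le\ \delta \cdot \Pr[e \text{ is essential}] + \frac{1}{M}.
\]
\end{lemma}

\begin{proof}
Fix the slots of all other candidates.
Let $H_0^- \subseteq H_1^- \subseteq \dots \subseteq H_J^-$ be the sets computed by $\Batch(H_0, U-e, s)$ with these slots.
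Let~$h$ be the least index such that~$H_h^-$ $s$-spans~$e$, and let $h = J+1$ if there is none.
The number~$h$ does not depend on the slot of~$e$.

Suppose~$e$ gets slot~$j$.
Then~$e$ is not examined before step~$j$, so $H_{j-1} = H_{j-1}^-$.
The decisions in step~$j$ refer only to~$H_{j-1}$, so we also have $H_j - e = H_j^-$.
It follows that~$e$ is inserted if and only if $j \le h$.
It is essential if and only if $j < h$, and redundant if and only if $j = h$.

If $h = 0$ or $h = J+1$, then~$e$ is never redundant.
Otherwise, $e$ is essential with probability $a_{h-1}/M$ and redundant with probability $(a_h - a_{h-1})/M$.
By~(\ref{eq:gap}), the latter is at most $(\delta\, a_{h-1} + 1)/M$.
Averaging over the other slots proves the lemma.
\end{proof}

We will make several calls of~$\Batch$, each with fresh random numbers.
The starting set of a call may depend on the outcome of earlier calls.

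\begin{corollary}
\label{cor:cost}
Consider calls of~$\Batch$ with fixed disjoint candidate sets and stretch $s \ge t$, whose starting sets all contain~$T$.
Let~$F$ be the set of essential edges and~$R$ the set of redundant edges of all these calls.
Then, for every cost function~$c$,
\[
\Ex[c(R)] \ \le\ \delta\, \Ex[c(F)] + \delta\, \Gamma(c).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:edge} holds for every starting set, so it also holds for a random one.
An edge that is $t$-spanned by~$T$ is never inserted.
Every other edge has cost at most~$\Gamma(c)$ by Lemma~\ref{lem:single}.
Multiply the inequality of Lemma~\ref{lem:edge} by~$c(e)$ and sum over these edges.
The last terms add up to at most $m\, \Gamma(c)/M \le \delta\, \Gamma(c)$.
\end{proof}


\subsection{Separated Blocks of Weights}

For the rest of this section, let~$\delta$ be the largest power of two with $\delta \le \eps/6$, and let
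\[
s = (1+4\delta)\, t \ \le\ (1+\eps)\, t, \qquad \ell = \lceil \log_2 (n^2/\delta) \rceil .
\]
For $z \ge 0$, the $z$-th \emph{zone} is the set of integers in the interval $(2^{z\ell-1},\, 2^{(z+1)\ell - 1}]$.
A zone is a union of at most~$\ell/\delta$ levels.
Two weights whose zones are neither equal nor adjacent differ by a factor of more than $2^\ell \ge n^2/\delta$.

A \emph{block} is a union of consecutive zones.
To \emph{process} a block, we start with the edge set~$T$ and go through the levels of the block in increasing order.
For each level, we call~$\Batch$ with stretch~$s$ on the current edge set.
The candidates are the edges outside~$T$ whose weight has this level.
The result of the call is the new current set.

Different blocks are processed independently, each starting from~$T$.
We call a family of blocks \emph{separated} if zones from different blocks are never equal or adjacent.
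The following lemma is the reason why the losses of the different batches do not add up.

\begin{lemma}
\label{lem:certificate}
Process every block of a separated family, and let~$F$ be the set of all essential edges.
Then $T \cup F$ is a $t$-certificate.
\end{lemma}

\begin{proof}
Let~$C$ be a cycle in $T \cup F$, and let~$\mu$ be its maximum edge weight.
By~(T1), some edge of $C \setminus T$ has weight~$\mu$.
Among the edges of $C \setminus T$ whose weight has the same level as~$\mu$, choose an edge~$e$ with the largest slot, say~$j$.
Then $w(e) \ge \mu/(1+\delta)$.

Consider the call of~$\Batch$ that inserted~$e$, and let $H' = H_j - e$ in this call.
The set~$H'$ contains~$T$ and all edges inserted at lower levels of the same block.
By the choice of~$e$, it also contains all other edges of~$C$ at the level of~$e$.
No edge of~$C$ has a higher level.

Hence every edge of $C - e$ that is missing from~$H'$ belongs to a lower block, and has weight at most $\delta \mu / n^2$.
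By~(T2), its endpoints have distance at most $\delta\mu/n$ in~$T$.
There are at most~$n$ such edges.
Replacing them by their tree paths, we get
\[
d_{H'}(e) \ \le\ w(C) - w(e) + \delta \mu .
\]
On the other hand, $d_{H'}(e) > s\, w(e)$, because~$e$ is essential.
Therefore
\[
w(C) \ >\ (s+1)\, w(e) - \delta\mu \ \ge\ \Bigl( \frac{s+1}{1+\delta} - \delta \Bigr) \mu .
\]
Since $t \ge 1$ and $\delta \le 1$, we have
\[
(1+\delta)(t+1+\delta) \ =\ t + 1 + \delta\,(t+2+\delta) \ \le\ t+1+4\delta t \ =\ s+1 .
\]
We conclude that $w(C) > (t+1)\,\mu$.
\end{proof}

By the lemma, $c(F) \le \Gamma(c)$ for every outcome of the random choices.
Together with Corollary~\ref{cor:cost}, this bounds the cost of all inserted edges.

\begin{corollary}
\label{cor:family}
When a separated family is processed,
the essential edges have cost at most~$\Gamma(c)$ and the redundant edges have expected cost at most $2\delta\, \Gamma(c)$.
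\end{corollary}


\subsection{Constructing the Spanner}

A separated family has to leave out some zones.
We choose these zones at random and process them on their own.

Let $L = 1/\delta$, and choose~$\rho$ uniformly from $\{0,1,\dots,L-1\}$.
Call the $z$-th zone a \emph{separator} if $z \equiv \rho \pmod L$.
The maximal runs of other zones form the \emph{main blocks}.
They are a separated family, and each has fewer than~$L$ zones.
In parallel, we process every main block, and we process every separator as a block by itself.
Blocks that contain no edge weight are skipped, so there are at most~$m$ blocks to process.
Define
\begin{itemize}
\item[$H$:] the union of~$T$ and all inserted edges,
\item[$K$:] the union of~$T$ and the essential edges of the main blocks.
\end{itemize}

Every edge outside~$T$ is a candidate in exactly one call of~$\Batch$, and the result of that call is contained in~$H$.
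So~$H$ is an $s$-spanner.
By Lemma~\ref{lem:certificate}, $K$ is a $t$-certificate.

It remains to bound the cost of $H \setminus K$.
This set has two parts.
The first part consists of the redundant edges of the main blocks.
For each value of~$\rho$, its expected cost is at most $2\delta\,\Gamma(c)$ by Corollary~\ref{cor:family}.

The second part consists of the edges inserted for the separators.
Let~$x_z$ be the expected cost of the edges that are inserted when the $z$-th zone is processed by itself.
This number does not depend on~$\rho$.
The even zones form a separated family, and so do the odd zones.
By Corollary~\ref{cor:family},
\[
\sum_{z} x_z \ \le\ 2\,(1+2\delta)\, \Gamma(c) \ \le\ 4\, \Gamma(c).
\]
Each zone is a separator with probability~$\delta$.
Hence the second part has expected cost at most $4\delta\,\Gamma(c)$.
In total,
\[
\Ex[c(H \setminus K)] \ \le\ 6\delta\, \Gamma(c) \ \le\ \eps\, \Gamma(c).
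\]

A block has at most $L\ell/\delta$ levels, and each level takes $J+1$ rounds.
So the number of rounds is $O(\delta^{-3} \log^2(n/\delta))$.
This completes the proof of Theorem~\ref{thm:main}.

The bounds on size and weight can be made to hold together with high probability.

\begin{corollary}
\label{cor:whp}
For every fixed $0 < \eps \le 1$, there is an $\RNC^4$-algorithm that computes a $(1+\eps)t$-spanner~$H$ such that,
with probability at least $1-1/n$,
\[
\abs{H} \le (1+\eps)\, \Gamma(\one) \qquad \text{and} \qquad w(H) \le (1+\eps)\, \Gamma(w).
\]
\end{corollary}

\begin{proof}
Make $N = \Theta(\log n)$ independent runs of Theorem~\ref{thm:main} with parameter~$\eps/8$, where~$N$ is a multiple of~$3$.
For $c \in \{\one, w\}$, call a run \emph{$c$-bad} if $c(H \setminus K) > \eps\, \Gamma(c)$.
By Markov's inequality, a run is $c$-bad with probability at most~$1/8$.
By the Chernoff bound, with probability at least $1-1/n$ there are at most~$N/3$ bad runs of each of the two kinds.

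Discard the~$N/3$ runs with the largest value of~$\abs{H \setminus K}$,
and the~$N/3$ runs with the largest value of~$w(H \setminus K)$.
At least one run remains, and we output its spanner.
In the above event all bad runs have been discarded.
The claim follows since $c(K) \le \Gamma(c)$.
\end{proof}


\section{Exact Stretch}
\label{sec:exact}

The loss in the stretch came from grouping the weights into levels and blocks.
We now omit this grouping and make the single call
\[
H = \Batch(T,\ E \setminus T,\ t).
\]
The result is always a $t$-spanner.
Let~$F_j$ be the set of essential edges of slot~$j$, and let $F = F_1 \cup \dots \cup F_J$.

\subsection{Unweighted Graphs}

\begin{theorem}
\label{thm:unweighted}
Let all weights be~$1$, and let $0 < \eps \le 1$.
In $O(\eps^{-1} \log (n/\eps))$ rounds one can compute a $t$-spanner~$H$ and a $t$-certificate $K \subseteq H$
such that $\Ex[c(H \setminus K)] \le \eps\, \Gamma(c)$ for every cost function~$c$.
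\end{theorem}

\begin{proof}
Let~$\delta$ be the largest power of two with $\delta \le \eps/2$, and let $K = T \cup F$.
Let~$C$ be a cycle in~$K$, and let~$e$ be an edge of $C \setminus T$ with the largest slot~$j$.
Then $C - e \subseteq H_j - e$.
Since~$e$ is essential, we get $\abs{C} - 1 > t$.
So~$K$ is a $t$-certificate.
By Corollary~\ref{cor:cost}, the redundant edges have expected cost at most $2\delta\,\Gamma(c)$.
\end{proof}

For fixed~$\eps$, this is an $\RNC^3$-algorithm.
The proof of Corollary~\ref{cor:whp} applies to it without change.

\subsection{Weighted Graphs}

With weights, the last edge of a cycle need not be its heaviest edge.
So $T \cup F$ may fail to be a certificate.
We can still apply the argument to each slot separately.

\begin{theorem}
\label{thm:weighted}
In $O(\log n)$ rounds one can compute a $t$-spanner~$H$
such that $\Ex[c(H)] = O(\log n) \cdot \Gamma(c)$ for every cost function~$c$.
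\end{theorem}

\begin{proof}
Take $\delta = 1$, so that $J = O(\log n)$.
Let~$C$ be a cycle in $T \cup F_j$.
By~(T1), it has an edge $e \in F_j$ of maximum weight.
Since $C - e \subseteq H_j - e$ and~$e$ is essential, we get $w(C) > (t+1)\, w(e)$.
Hence $T \cup F_j$ is a $t$-certificate for every~$j$, and $c(F) \le J\, \Gamma(c)$.
Also $c(T) \le \Gamma(c)$.
Now Corollary~\ref{cor:cost} gives $\Ex[c(H)] \le (2J+2)\, \Gamma(c)$.
\end{proof}


\section{Extensions and related problems}
\label{sec:extensions}

By Lemma~\ref{lem:existential} and Corollary~\ref{cor:whp},
an existence theorem for spanners in a subgraph-closed class now gives an $\RNC$-construction.
This is true whatever method was used to prove the theorem.
We list some consequences for fixed $0 < \eps \le 1$.
The bounds on size and lightness hold with probability at least $1-1/n$.

\subsection{General graphs}

Le and Solomon~\cite{LS23} and Bodwin~\cite{Bod25} showed that, for every integer $k \ge 1$,
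every connected $n$-vertex graph has a $(1+\eps)(2k-1)$-spanner of lightness $O(n^{1/k}/\eps)$.
We apply Corollary~\ref{cor:whp} with parameter~$\eps/3$ and $t = (1+\eps/3)(2k-1)$.
Then $t$-certificates have girth greater than~$2k$, and so $\Gamma(\one) \le \gamma(n,2k)$.

\begin{corollary}
Given a weighted graph and an integer $k \ge 1$, one can compute in~$\RNC^4$ a $(1+\eps)(2k-1)$-spanner
with at most $(1+\eps)\, \gamma(n,2k)$ edges and lightness $O(n^{1/k}/\eps)$.
For unweighted graphs, one can compute in~$\RNC^3$ a $(2k-1)$-spanner with at most $(1+\eps)\, \gamma(n,2k)$ edges.
\end{corollary}

This removes the factor~$\log k$ from the size bound of~\cite{EN19} and the factor~$k$ from the lightness bound of~\cite{EFN20}.
For $k = \lceil \log n \rceil$, we get stretch~$O(\log n)$ with~$O(n)$ edges and constant lightness.
The size bound is optimal up to the factor~$1+\eps$ for unweighted graphs, whether or not the conjecture of Erd\H{o}s holds.

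\subsection{Minor-free graphs}

Borradaile, Le, and Wulff-Nilsen~\cite{BLW17} showed that every connected graph without a $K_r$-minor
has a $(1+\eps)$-spanner of lightness $O_r(\eps^{-3} \log (2/\eps))$.
The class is closed under taking subgraphs.
So we can apply Corollary~\ref{cor:whp} with parameter~$\eps/3$ and $t = 1+\eps/3$.

\begin{corollary}
For weighted graphs without a $K_r$-minor, a $(1+\eps)$-spanner of lightness $O_r(\eps^{-3} \log(2/\eps))$ can be computed in~$\RNC^4$.
The algorithm uses neither~$r$ nor a structural decomposition of the graph.
\end{corollary}

\subsection{Distributed computation}

Consider an unweighted graph, an integer~$t$, and the call $\Batch(\emptyset, E, t)$ with $\delta \le \eps/2$ as in Theorem~\ref{thm:unweighted}.
The decision about an edge in step~$j$ depends only on the part of~$H_{j-1}$ within distance~$t$ of it.
Thus a step takes~$O(t)$ communication rounds in the LOCAL model.
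The nodes only need a common polynomial upper bound on~$m$ to determine~$M$.

As in the proof of Theorem~\ref{thm:unweighted}, the essential edges form a graph of girth greater than~$t+1$.
By Lemma~\ref{lem:edge}, the expected number of redundant edges is at most $\delta\, \gamma(n,t+1) + \delta$.

\begin{corollary}
In the LOCAL model, a $t$-spanner of an unweighted graph with at most $(1+\eps)\, \gamma(n,t+1)$ edges in expectation
can be computed in $O(t \log n)$ communication rounds.
\end{corollary}


\section*{Discussion}

The main question that we leave open is whether the redundant edges can be avoided altogether.
That is, can one find a maximal subgraph of girth greater than~$g$ in~$\RNC$, when~$g$ is part of the input?
Lemma~\ref{lem:edge} shows that each edge is unlikely to be redundant.
But it does not prevent the few redundant edges from lying on the detours of most other edges.

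Our proof needs the slot of an edge to be independent of the entire run on the other edges.
We do not know a small sample space that could replace this, and so the deterministic case remains open.

For weighted graphs, we lose either a factor~$1+\eps$ in the stretch or a factor~$O(\log n)$ in the size.
It would be interesting to have exact stretch together with a constant factor in the size.
Finally, our algorithm computes all distances in every round.
Its work is polynomial, but far above that of the clustering algorithms.

\end{document}
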